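\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the limit theorem\\[2mm]
for trees of alleles via order statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\noindent{\bf Summary.} {\small Bertoin proved that the tree of alleles of a critical Galton-Watson process with many ancestors and rare neutral mutations converges, after rescaling, to a tree-indexed continuous state branching process. We give an elementary proof which uses no random walk coding, no invariance principle and no limit theorem for point processes. The discrete trees and their limit are built from the same Poisson arrival times, and convergence then passes from each vertex to its children by the law of large numbers. The same construction gives convergence in mean of each whole level for the $\ell^1$ norm.}
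\vskip 3mm
\noindent{\bf Key words.} {\small Branching process, neutral mutations, tree of alleles, order statistics, coupling.}
\vskip 3mm
\noindent{\bf A.M.S. Classification.} 60 J 80, 60 F 05

\section{Introduction}

A ranked sample can be read off a Poisson process. If $\Gamma_1<\Gamma_2<\ldots$ are the arrival times, then $\Gamma_1/\Gamma_{d+1},\ldots,\Gamma_d/\Gamma_{d+1}$ are distributed as $d$ independent uniform variables put in increasing order. One Poisson process thus serves for all sample sizes and, through quantile functions, for all laws. LePage, Woodroofe and Zinn \cite{LWZ} used this fact to give a simple proof of convergence to stable distributions. What matters for us is that the sample size enters only through $\Gamma_{d+1}\approx d$, so that it may be random at no extra cost.

We apply this device to a model from population genetics. In a critical Galton-Watson process with finite variance, let each child be, with probability $p$, a mutant carrying a new allele. The individuals who share an allele form a family, and the families have a genealogy of their own. Ranking the daughters of each family by size, one obtains the \emph{tree of alleles}. Bertoin \cite[Theorem 1]{Be10} showed that, with about $xn$ ancestors and $p\sim c/n$, the sizes divided by $n^2$ converge to a tree-indexed continuous state branching process with an inverse Gaussian reproduction measure $\nu$. Our purpose is to give a simpler proof of that theorem, with the same hypotheses and including the joint convergence of the degrees.

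The proof in \cite{Be10} codes the size of a family and its number of mutant children by a stopped random walk. Donsker's theorem and Skorohod's representation then lead to passage times of a Brownian motion with drift. From these one derives a bivariate tail estimate, applies the Poisson limit theorem for null arrays, and iterates the convergence of conditional laws over the levels. The theorem was extended by Blancas and Rivero \cite{BR} to infinite variance and to processes conditioned to survive. Versions with finitely many alleles are studied in \cite{BFH}, again by random walks and functional limit theorems, and in \cite{BF}, which builds on \cite{BR}.

Here is the idea of our argument. A Taylor expansion of the offspring generating function shows that a given mutant founds a family larger than $n^2y$ with probability about $\bar\nu(y)/(cn)$, where $\bar\nu$ is the tail of $\nu$. A variance calculation shows that a family of size $n^2z$ has about $cnz$ mutant children. The size $n^2y$ of its $j$-th largest daughter should therefore solve
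$$z\,\bar\nu(y)\approx\Gamma_j\,,$$
and with an equality sign this is the recursion which defines the limit. Once all the trees are built from the same arrival times, this becomes a statement about sequences of real numbers, which is checked one vertex at a time. No limit of joint or conditional laws has to be taken.

The tools are classical, and the contribution lies in their combination. The variance calculation is a form of Wald's second identity; the Gaussian fluctuations of the number of mutants given by a family were studied by Chen \cite{Chen}. Generating function expansions have long been used for the total progeny, see for instance Pakes \cite{Pakes}. The branching property, the first moments, the first-generation equation and the idea of passing from Laplace transforms to tails all appear in \cite{Be10}; we prove what we need of them.

Section 2 describes the model and computes three expectations. Section 3 constructs the limit. The theorem is stated and proved in Section 4.

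\section{The discrete model}

\subsection{Definitions and branching property}

Let $\U=\bigcup_{k\geq0}\N^k$, where $\N=\{1,2,\ldots\}$ and $\N^0=\{\varnothing\}$. A vertex $u\in\N^k$ has level $|u|=k$ and children $uj$, $j\in\N$. We fix a law $\pi$ on $\Z_+$ with mean $1$, variance $\sigma^2\in(0,\infty)$ and generating function $f$.

Take $a\in\N$ and $p\in(0,1)$. The potential individuals are the elements of $\{1,\ldots,a\}\times\U$, the ancestors being the $a$ roots. Each potential individual $v$ independently receives a \emph{brood}: a number of children with law $\pi$, each of whom is independently a mutant with probability $p$ and a clone otherwise. The population consists of the ancestors and their descendants. Its law is denoted by $\P^p_a$, or $\P_a$ for short. The number $\xi_v$ of mutants in the brood of $v$ has mean $p$ and variance $p(1-p)+p^2\sigma^2$.

The ancestral family $C$ is made of the ancestors and of all who descend from them through clones only. Put
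$$T=\#C\,,\qquad M=\sum_{v\in C}\xi_v\,.$$
The $k$-th generation of $C$ has mean size $a(1-p)^k$, so that $\E_a(T)=a/p$ and $C$ is a.s.\ finite. Every mutant likewise founds a family, made of itself and of all who descend from it through clones only.

We place the families on $\U$ recursively, starting with $C$ at the root. Write $\cA_u$ for the size of the family at $u$, and $d_u$ for its \emph{degree}, that is the number of mutant children of its members. The families founded by these mutants are placed at the vertices $uj$, $1\leq j\leq d_u$, by decreasing size, ties being broken uniformly at random. The other vertices receive the empty family, with size and degree $0$. The process $(\cA_u:u\in\U)$ is the tree of alleles.

\begin{lemma}\label{L1}
Under $\P_a$, conditionally on $((\cA_u,d_u):|u|\leq k)$, the level $k+1$ has the following law.

\noindent{\rm (i)} The sequences $(\cA_{uj}:j\leq d_u)$, $|u|=k$, are independent, and each is a sample of $d_u$ independent copies of $T$ under $\P_1$, ranked in decreasing order.

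\noindent{\rm (ii)} Given also these sizes, the degrees are independent, and that of a family of size $t\geq1$ has law $\P_1(M\in\cdot\mid T=t)$.
\end{lemma}

\begin{proof}
Let $S$ be the union of the families at levels at most $k$, and assume by induction that it is a.s.\ finite. For a finite set $s$, the broods of the elements of $s$ decide whether $S=s$, and if so they determine the founders of the families at level $k+1$. The subtrees of potential individuals rooted at these founders are disjoint from each other and from $s$. Hence, given $S$, its broods and the tie-breaking up to level $k$, the founders start independent populations with law $\P_1$. So the new families are finite, and before ranking their pairs (size, degree) are independent copies of $(T,M)$ under $\P_1$. Since the ranking does not look at the degrees, (i) and (ii) follow.
\end{proof}

\subsection{Calculation of moments}

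The last identity below says that degrees are nearly proportional to sizes. It allows us to carry out the asymptotic analysis on sizes alone.

\begin{lemma}\label{L2}
For every $k\geq0$,
$$\E_a\sum_{|u|=k}\cA_u=\frac ap\,,\qquad \E_a\sum_{|u|=k}d_u=a\,,\qquad
\E_a\sum_{|u|=k}(d_u-p\cA_u)^2=a(1-p+p\sigma^2)\,.$$
\end{lemma}

\begin{proof}
Let $k=0$. The event $\{v\in C\}$ depends only on the broods of the strict ancestors of $v$, so $\E_a(M)=p\,\E_a(T)=a$. Next,
$$M-pT=\sum_v{\bf 1}_{\{v\in C\}}(\xi_v-p)\,.$$
These terms are orthogonal. Indeed, if $w\neq v$ and the generation of $w$ is at most that of $v$, then $\xi_v-p$ is centered and independent of $({\bf 1}_{\{v\in C\}},{\bf 1}_{\{w\in C\}},\xi_w)$. Therefore
$$\E_a\big((M-pT)^2\big)=\big(p(1-p)+p^2\sigma^2\big)\,\E_a(T)=a(1-p+p\sigma^2)\,.$$
For $k\geq1$, Lemma \ref{L1} shows that each of the three expectations is its value for $k=0$ and $a=1$, multiplied by $\E_a\sum_{|u|=k-1}d_u$. By induction this factor equals $a$.
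\end{proof}

\section{Background on the limiting process}

Fix $c,x>0$, and define for $y>0$
$$\nu(\dd y)=\frac{c}{\sqrt{2\pi\sigma^2y^3}}\exp\Big(-\frac{c^2y}{2\sigma^2}\Big)\dd y\,,\qquad
h(y)=\frac{x}{\sqrt{2\pi\sigma^2y^3}}\exp\Big(-\frac{(cy-x)^2}{2\sigma^2y}\Big)\,,$$
with tails $\bar\nu(y)=\nu((y,\infty))$ and $\bar h(y)=\int_y^\infty h(t)\dd t$. Let
$$\kappa(q)=\sigma^{-2}\big(\sqrt{c^2+2\sigma^2q}-c\big)\,,\qquad q\geq0\,,$$
which is the inverse function of $w\mapsto cw+\sigma^2w^2/2$ on $[0,\infty)$. The following formulas for inverse Gaussian laws are well known, and we recall their verification.

\begin{lemma}\label{L3}
Both $\bar\nu$ and $h$ are probability densities on $(0,\infty)$, the mean of $h$ is $x/c$, and for $q>0$
$$\int_0^\infty\e^{-qy}\bar\nu(y)\dd y=\frac{c\kappa(q)}{q}\,,\qquad
\int_0^\infty\e^{-qy}h(y)\dd y=\e^{-x\kappa(q)}\,.$$
\end{lemma}

\begin{proof}
A gamma integral gives $\int y\e^{-qy}\nu(\dd y)=c(c^2+2\sigma^2q)^{-1/2}=c\kappa'(q)$. Taking $q=0$ we get $\int\bar\nu(y)\dd y=\int y\,\nu(\dd y)=1$, and integrating in $q$ we get $c\kappa(q)=\int(1-\e^{-qy})\nu(\dd y)=q\int\e^{-qy}\bar\nu(y)\dd y$.

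The substitution $y\mapsto x^2/(c^2y)$ shows that $h(y)$ and $(cy/x)h(y)$ have the same integral. The substitution $t=(cy-x)/(\sigma\sqrt y)$ turns their half-sum into the standard normal density, so both integrals equal $1$. Finally, $\e^{x\kappa(q)-qy}h(y)$ is the function $h$ with $c$ replaced by $\sqrt{c^2+2\sigma^2q}$, so its integral is also $1$.
\end{proof}

\begin{definition}[\cite{Be10}]
A process $(\cZ_u:u\in\U)$ with positive values is a tree-indexed continuous state branching process (CSBP) with reproduction measure $\nu$ if the following holds for each $k\geq0$. Given the levels up to $k$, the sequences $(\cZ_{uj}:j\in\N)$, $|u|=k$, list in decreasing order the atoms of independent Poisson random measures with intensities $\cZ_u\nu$.
\end{definition}

Such a process is obtained by inverting the tail of $\nu$, as in the series representation of Ferguson and Klass \cite{FK}. For each $u\in\U$, let $\Gamma_{u,1}<\Gamma_{u,2}<\ldots$ be the arrival times of a Poisson process with unit rate, and let $W$ be uniform on $(0,1)$, all these being independent. The functions $\bar h$ and $\bar\nu$ are decreasing bijections from $(0,\infty)$ onto $(0,1)$ and $(0,\infty)$ respectively. We may thus define $\cZ$ recursively by
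\begin{equation}\label{limit}
\bar h(\cZ_\varnothing)=W\,,\qquad \cZ_u\,\bar\nu(\cZ_{uj})=\Gamma_{u,j}\,.
\end{equation}
The inverse of $y\mapsto z\bar\nu(y)$ sends Lebesgue measure to $z\nu$. Hence $\cZ$ is a tree-indexed CSBP with reproduction measure $\nu$, and $\cZ_\varnothing$ has density $h$.

\section{Convergence for rare mutations}

\subsection{Setting and statements}

We let the number of ancestors and the mutation rate depend on $n$ in such a way that, as $n\to\infty$,
\begin{equation}\label{regime}
a(n)\sim xn\qquad\hbox{and}\qquad p(n)\sim c/n\,.
\end{equation}

\begin{theorem}[Bertoin \cite{Be10}]\label{T1}
Assume \eqref{regime}, and let $\cZ$ be a tree-indexed CSBP with reproduction measure $\nu$ whose initial value has the inverse Gaussian density $h$. Then under $\P^{p(n)}_{a(n)}$,
$$\big((n^{-2}\cA_u,\,n^{-1}d_u):u\in\U\big)\ \Longrightarrow\ \big((\cZ_u,\,c\cZ_u):u\in\U\big)$$
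in the sense of finite dimensional distributions.
\end{theorem}

The proof produces explicit copies $(\cA^n,d^n)$ of these trees on the same probability space as $\cZ$, and for them one gets a little more.

\begin{corollary}\label{C1}
For every $k\geq0$,
$$\lim_{n\to\infty}\E\sum_{|u|=k}\Big(|n^{-2}\cA^n_u-\cZ_u|+|n^{-1}d^n_u-c\cZ_u|\Big)=0\,.$$
\end{corollary}

In particular, the rescaled total sizes and total degrees of the levels converge jointly with the tree. Their convergence is Proposition 2 of \cite{Be10}.

\subsection{Proofs}

From now on $a=a(n)$ and $p=p(n)$, and both $\P_a$ and $\P_1$ refer to the mutation rate $p(n)$. We first find the tail of $T$. We use the continuity theorem \cite[XIII.1]{Feller}: probability laws on $[0,\infty)$ converge weakly to a probability law as soon as their Laplace transforms converge pointwise to its transform.

\begin{lemma}\label{L4}
Under \eqref{regime}, for every $y>0$,
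$$\P_a(T>n^2y)\to\bar h(y)\qquad\hbox{and}\qquad n\,\P_1(T>n^2y)\to\bar\nu(y)/c\,.$$
\end{lemma}

\begin{proof}
Fix $q>0$ and define $w_n$ by $\E_1(\e^{-qT/n^2})=1-w_n/n$. Since $\E_1(T)=1/p$, we have $0\leq w_n\leq q/(np)$, so $(w_n)$ is bounded. Under $\P_1$, each child of the ancestor contributes to $T$ nothing if it is a mutant, and an independent copy of $T$ if it is a clone. Thus
$$\e^{q/n^2}\Big(1-\frac{w_n}{n}\Big)=f\Big(1-(1-p)\frac{w_n}{n}\Big)\,.$$
As $f(1-s)=1-s+\sigma^2s^2/2+o(s^2)$ when $s\downarrow0$, this reads
$$1-\frac{w_n}{n}+\frac{q}{n^2}=1-\frac{w_n}{n}+\frac{cw_n+\sigma^2w_n^2/2}{n^2}+o(n^{-2})\,.$$
Hence $cw_n+\sigma^2w_n^2/2\to q$, that is $w_n\to\kappa(q)$.

It follows that $\E_a(\e^{-qT/n^2})=(1-w_n/n)^a\to\e^{-x\kappa(q)}$, which gives the first limit by Lemma \ref{L3}. For the second, $g_n(y)=n^2p\,\P_1(T>n^2y)$ is a probability density, because $\E_1(T)=1/p$. Its Laplace transform is $np\,w_n/q$, which tends to $c\kappa(q)/q$. By Lemma \ref{L3}, $\int_Ig_n\to\int_I\bar\nu$ for every interval $I\subset(0,\infty)$. As $g_n$ is non-increasing, $g_n(y)$ lies between the averages of $g_n$ over $[y,y+\varepsilon]$ and over $[y-\varepsilon,y]$. Letting $n\to\infty$ and then $\varepsilon\to0$ yields $g_n(y)\to\bar\nu(y)$.
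\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first build the discrete trees from the variables $W$ and $\Gamma_{u,j}$ of Section 3. For $b\in\{1,a\}$ and $s>0$, let $Q^n_b(s)=\min\{t\in\Z_+:\P_b(T>t)\leq s\}$, so that for all real $t\geq0$
\begin{equation}\label{quantile}
Q^n_b(s)>t\quad\Longleftrightarrow\quad s<\P_b(T>t)\,.
\end{equation}
The function $Q^n_b$ is non-increasing, vanishes on $[1,\infty)$, and sends the uniform law on $(0,1)$ to the law of $T$ under $\P_b$. Define recursively
\begin{equation}\label{discrete}
\cA^n_\varnothing=Q^n_a(W)\,,\qquad
\cA^n_{uj}=Q^n_1\big(\Gamma_{u,j}/\Gamma_{u,d^n_u+1}\big)\,.
\end{equation}
Here, once $\cA^n_u$ is known, we draw $d^n_u$ with fresh randomness from the conditional law of $M$ given $T=\cA^n_u$. This law is taken under $\P_a$ at the root and under $\P_1$ elsewhere, and $d^n_u=0$ if $\cA^n_u=0$.

For fixed $d$, the vector $(\Gamma_{u,1},\ldots,\Gamma_{u,d+1})$ has density $\e^{-t_{d+1}}$ on $\{0<t_1<\cdots<t_{d+1}\}$. So the ratios $\Gamma_{u,j}/\Gamma_{u,d+1}$, $j\leq d$, form an increasing sample of $d$ uniform variables, and $Q^n_1$ turns them into a decreasing sample of $d$ copies of $T$. The ratios with $j>d$ are sent to $0$. The Poisson processes attached to level $k$ are not used in the construction of levels up to $k$. By Lemma \ref{L1}, $(\cA^n,d^n)$ therefore has the law of $(\cA,d)$ under $\P_a$.

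It now suffices to show that for each $u\in\U$, in probability,
\begin{equation}\label{goal}
n^{-2}\cA^n_u\to\cZ_u\qquad\hbox{and}\qquad n^{-1}d^n_u\to c\cZ_u\,.
\end{equation}
We prove that \eqref{goal} holds almost surely when $n$ runs through any sequence with $\sum1/n<\infty$. This is enough, as every subsequence of the integers contains such a sequence. By Lemma \ref{L2}, $n^{-2}(d^n_u-p\cA^n_u)^2$ has mean $O(1/n)$, and so is a.s.\ summable along the sequence. Together with the strong law of large numbers, this shows that almost surely, for all $u$,
$$\lim_{n\to\infty}n^{-1}(d^n_u-p\cA^n_u)=0\qquad\hbox{and}\qquad\lim_{j\to\infty}\Gamma_{u,j}/j=1\,.$$
Fix such an outcome. Since $np\to c$, the first limit in \eqref{goal} implies the second. We prove the first by induction on $|u|$.

At the root, \eqref{quantile} says that $\cA^n_\varnothing>n^2y$ if and only if $W<\P_a(T>n^2y)$. By Lemma \ref{L4} the right-hand side tends to $\bar h(y)$, which by \eqref{limit} is larger than $W$ if $y<\cZ_\varnothing$ and smaller than $W$ if $y>\cZ_\varnothing$. So $n^{-2}\cA^n_\varnothing\to\cZ_\varnothing$.

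Suppose that \eqref{goal} holds at $u$. Then $d^n_u\to\infty$ and $n^{-1}\Gamma_{u,d^n_u+1}\to c\cZ_u$. By \eqref{quantile} and \eqref{discrete},
$$\cA^n_{uj}>n^2y\quad\Longleftrightarrow\quad\Gamma_{u,j}<\Gamma_{u,d^n_u+1}\,\P_1(T>n^2y)\,.$$
By Lemma \ref{L4} the last product tends to $\cZ_u\bar\nu(y)$, which by \eqref{limit} is larger than $\Gamma_{u,j}$ if $y<\cZ_{uj}$ and smaller than $\Gamma_{u,j}$ if $y>\cZ_{uj}$. So $n^{-2}\cA^n_{uj}\to\cZ_{uj}$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Since $\E(\cZ_\varnothing)=x/c$ and $\int y\,\nu(\dd y)=1$, we have $\E\sum_{|u|=k}\cZ_u=x/c$. By Lemma \ref{L2},
$$\E\sum_{|u|=k}n^{-2}\cA^n_u=\frac{a}{n^2p}\to\frac xc\qquad\hbox{and}\qquad
\E\sum_{|u|=k}n^{-1}d^n_u=\frac an\to x\,.$$
Scheff\'e's lemma states that non-negative functions which converge almost everywhere to an integrable limit, and whose integrals converge to its integral, converge in $L^1$. We apply it to \eqref{goal}, for the product of $\P$ and the counting measure on $\N^k$. This gives the claim along every sequence with $\sum1/n<\infty$, and hence along the integers.
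\end{proof}

\end{document}
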